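\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\CSI}{\mathcal{C}_{\mathrm{SI}}}
\newcommand{\CNQD}{\mathcal{C}_{\mathrm{NQD}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\xiu}{\xi^{\uparrow}}
\newcommand{\omu}{\omega^{\uparrow}}
\newcommand{\Var}{\operatorname{Var}}
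\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The monotone part via supporting lines]{The monotone part of Chatterjee's rank correlation via supporting lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siburg determined the projection of a copula $C$ onto the stochastically increasing copulas and used it to split off a monotone part $\xiu$ from Chatterjee's rank correlation. We give a shorter proof of his theorems. It rests on one observation: a function and its least concave majorant have the same supporting lines. Integration over the slope of these lines shows that the majorants of the sections of $C$ form a copula, that this copula is the projection, and that $\xiu(C)=12\iint\max_u\{C(u,v)-au\}\,da\,dv-2$. Concordance monotonicity and weak continuity are visible in this formula, which even makes $\xiu$ Lipschitz continuous in the uniform norm. The same argument covers arbitrary distributions and gives the rate $n^{-1/2}$ for the plug-in estimator.
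\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ and $Y$ have continuous distribution functions and copula $C$. The extent to which $Y$ is a function of $X$ is quantified by
\begin{equation}\label{eq:xi}
\xi(C)=6\int_0^1\!\!\int_0^1\bigl(\partial_1C(u,v)\bigr)^2\,du\,dv-2
\end{equation}
\citep{DSS2013,Chatterjee2021}. \citet{Siburg2026a} projected $C$ onto the stochastically increasing (SI) copulas in the $L^2$-distance of the derivatives $\partial_1C$. He showed that the projection $\Proj C$ consists of the least concave majorants of the sections $C(\cdot,v)$. He also showed that the \emph{monotone part} $\xiu(C)=\xi(\Proj C)$ is an orthogonal component of $\xi(C)$ which, unlike $\xi$, respects the concordance order and weak convergence.

\emph{The question.} Siburg's proof, the only one we know, uses a separate tool for each step. The majorant is identified with an isotonic regression through a Stieltjes measure and the components of the set where it does not touch the section. A lattice argument shows that $\Proj C$ is a copula. Moreau's theorem gives the polar decomposition, a Hardy--Littlewood--P\'olya inequality gives monotonicity, and a theorem on derivatives of convergent concave functions gives continuity. Can one argument replace all of these?

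\emph{Approach and main results.} We lower a line of slope $a$ onto the graph of $C(\cdot,v)$ and record where it touches. Lemma~\ref{lem:line}, whose proof takes a few lines, says that the majorant is touched by the same line at the same point. We then integrate over $a$.
\begin{enumerate}
\item The point of contact moves to the right as $v$ grows, so the majorants form a copula. Section and majorant agree at that point, so this copula is the projection (Theorem~\ref{thm:proj}), and the decomposition into polar cones follows (Theorem~\ref{thm:polar}).
\item The intercepts of the lines add up to the monotone part:
\begin{equation}\label{eq:main}
\xiu(C)=12\int_0^1\!\!\int_0^1\max_{0\le u\le1}\bigl\{C(u,v)-au\bigr\}\,da\,dv-2 .
\end{equation}
The right-hand side contains neither a derivative nor a projection. It is evidently increasing in $C$ and Lipschitz continuous in the uniform norm (Theorem~\ref{thm:xiu}).
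\item The symmetric version, the case of arbitrary distributions and the consistency of the plug-in estimator reduce to the above (Corollary~\ref{cor:sym}, Theorems~\ref{thm:general} and~\ref{thm:est}).
\end{enumerate}
Items (1) and (2) contain the central results of \citet{Siburg2026a}, his Theorems 3.3, 4.3 and 4.5, in full. Their proofs use Fubini's theorem and the fact that a continuous concave function is the integral of its non-increasing derivative, and none of the tools listed above. Item (3) covers his Theorems 6.2, 7.5 and 7.7.

\emph{What is new.} The theorems are Siburg's, and our contribution is the proof. As by-products we obtain \eqref{eq:main} for arbitrary copulas, the optimal Lipschitz constant of $\xiu$, and sharper bounds for the estimator. The Spearman bound in Theorem~\ref{thm:xiu}(g) is proved essentially as in his paper.

\emph{Related work.} The ingredients are known in other settings. That the slope of a concave majorant is inverse to an argmax is the switch relation of \citet{Groeneboom1985}; see also \citet{Balabdaoui2011}. \citet{JMZ2019} solve the finite isotonic regression problem one level set at a time, and monotonicity of maximisers is the basic device of \citet{Topkis1978}. For a single section, \eqref{eq:main} corresponds to the identity between optimal expected cost and the refinement loss of the convex hull of a ROC curve \citep[Corollary~15]{HFF2011}. Closest to \eqref{eq:main} is \citet[Lemma~2.2 and Theorem~3.1]{Siburg2026b}, who writes $\xi$ as the area under the Legendre transforms of the sections of the \emph{rearranged} copula; for SI copulas this is \eqref{eq:main}. Integrals of the form \eqref{eq:Q} below are the upper products studied by \citet{Ansari2026}. For isotonic regression of conditional distributions in general, see \citet{ArnoldZiegel2023}.

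After the preliminaries in Section~\ref{sec:prelim}, we treat the projection in Section~\ref{sec:proj} and the monotone part in Section~\ref{sec:xiu}. Sections~\ref{sec:sym} and~\ref{sec:general} contain the extensions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Copulas}
We write $\C$ for the set of bivariate copulas, and $\Pi(u,v)=uv$, $M(u,v)=\min(u,v)$. Copulas are $1$-Lipschitz in each variable and bounded above by $M$ \citep{Nelsen2006}. The class $\CSI$ consists of the copulas all of whose sections $C(\cdot,v)$ are concave, and $\CNQD$ of the negatively quadrant dependent (NQD) ones, i.e., those with $C\le\Pi$.

The symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2(0,1)$, and $\K\subset L^2(0,1)$ is the cone of non-increasing functions. The functions $A(u,v)=\int_0^u\alpha(s,v)\,ds$ with $\alpha\in L^2([0,1]^2)$ form a Hilbert space $\mathcal H\supset\C$ with scalar product $\ip AB_1=\iint\partial_1A\,\partial_1B$, norm $\|\cdot\|_1$ and distance $d_1$. For $C\in\C$, the function $g_v=\partial_1C(\cdot,v)$ has values in $[0,1]$ and mean $v$. Hence \eqref{eq:xi} reads $\xi(C)=6\,d_1(C,\Pi)^2$, and $g_v^2\le g_v$ gives $\xi\le1$.

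\subsection{Two elementary formulas}
For $k\in\K$ and $a\in\R$, the set $\{k>a\}$ is, up to a null set, an interval $(0,\tau_k(a))$. If $w\in L^2(0,1)$ and $\Phi(u)=\int_0^uw$ satisfies $\Phi(1)=0$, then
\begin{equation}\label{eq:layer}
\ip wk=\int_\R\Phi\bigl(\tau_k(a)\bigr)\,da\qquad(k\in\K).
\end{equation}
To see this, insert $k(s)=\int_\R(\1\{k(s)>a\}-\1\{a<0\})\,da$ and exchange the integrals, which is allowed because $wk\in L^1$.

Next, let $K$ be a cone in a real Hilbert space, with $0\in K$ and polar $K^\circ=\{q:\ip qp\le0\text{ for all }p\in K\}$. We call $x=p+q$ a \emph{polar splitting} if $p\in K$, $q\in K^\circ$ and $\ip pq=0$. Two such splittings satisfy $\ip{p-p'}{q-q'}=-\ip p{q'}-\ip{p'}q\ge0$, hence
\begin{equation}\label{eq:split}
\|x-x'\|^2\ge\|p-p'\|^2+\|q-q'\|^2 .
\end{equation}
Taking $q'=0$ or $p'=0$ shows that $p$ and $q$ are the unique points of $K$ and $K^\circ$ nearest to $x$. This is the easy half of the theorem of \citet{Moreau1962}. The existence half is not needed, since our splittings are explicit.

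\section{The projection}\label{sec:proj}

\subsection{Supporting lines}
Fix $C\in\C$, and let $Q(\cdot,v)$ be the least concave majorant of $C(\cdot,v)$. A concave function lies above its chord, and $M(\cdot,v)$ is one of the concave majorants, so
\[
\Pi\le Q\le M .
\]
Therefore $Q$ has the boundary values of a copula, and $Q(\cdot,v)$ is continuous with slopes in $[0,1]$. Thus $Q(u,v)=\int_0^uh_v$ for a non-increasing $h_v\colon[0,1]\to[0,1]$. Put $\tau_v=\tau_{h_v}$. We call $a\in\R$ \emph{regular} for $v$ if $\{h_v=a\}$ is a null set; only countably many $a$ are not.

\begin{lemma}\label{lem:line}
If $a$ is regular for $v$, then $\tau_v(a)$ is the only maximiser of $u\mapsto C(u,v)-au$ on $[0,1]$, and
\[
C(\tau_v(a),v)=Q(\tau_v(a),v),\qquad \max_u\{C(u,v)-au\}=\int_0^1(h_v-a)_+ .
\]
\end{lemma}

\begin{proof}
The function $Q(u,v)-au=\int_0^u(h_v-a)$ has the unique maximiser $\tau_v(a)$ and the maximum $\int_0^1(h_v-a)_+$. Let $s$ maximise $C(u,v)-au$, with value $m$. The line $m+au$ is a concave majorant of $C(\cdot,v)$, so for all $u$
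\[
Q(u,v)-au\ \le\ m\ =\ C(s,v)-as\ \le\ Q(s,v)-as .
\]
Hence $s=\tau_v(a)$, and the choice $u=s$ gives equality throughout.
\end{proof}

\subsection{The projection theorem}

\begin{theorem}\label{thm:proj}
Each $C\in\C$ has exactly one $d_1$-nearest point $\Proj C$ in $\CSI$. It has the following properties.
\begin{enumerate}
\item[(a)] For every $v$, $\partial_1\Proj C(\cdot,v)$ is the point of $\K$ nearest to $\partial_1C(\cdot,v)$.
\item[(b)] $\Proj C$ is the least SI copula above $C$. Also $\Proj C\ge\Pi$, and $\Proj C=C$ exactly when $C\in\CSI$.
\item[(c)] $\Proj C=Q$.
\item[(d)] $d_1(C,\Pi)^2=d_1(\Proj C,\Pi)^2+d_1(C,\Proj C)^2$.
\item[(e)] The map $\Proj$ preserves the pointwise order and is $1$-Lipschitz for both $\|\cdot\|_\infty$ and $d_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{$Q$ is a copula.} Let $v<v'$ and let $a$ be regular for both. Passing from $C(u,v)-au$ to $C(u,v')-au$ adds a non-decreasing function of $u$, which cannot move a unique maximiser to the left. So $\tau_v(a)\le\tau_{v'}(a)$ by Lemma~\ref{lem:line}. Slicing the area under $h_v$ horizontally gives
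\begin{equation}\label{eq:Q}
Q(u,v)=\int_0^1\min\{u,\tau_v(a)\}\,da .
\end{equation}
Hence $Q(u,v')-Q(u,v)$ is non-decreasing in $u$, and $Q\in\CSI$.

\emph{$Q$ is the projection.} Apply \eqref{eq:layer} to $w=g_v-h_v$. Here $\Phi=C(\cdot,v)-Q(\cdot,v)\le0$, so $\ip{g_v-h_v}{k}\le0$ for all $k\in\K$. For $k=h_v$ the integrand vanishes almost everywhere by Lemma~\ref{lem:line}. Thus $g_v=h_v+(g_v-h_v)$ is a polar splitting, and $h_v$ is the unique point of $\K$ nearest to $g_v$. Every $D\in\CSI$ has $\partial_1D(\cdot,v)\in\K$ for all $v$. Integrating over $v$, we see that $Q$ is the unique point of $\CSI$ nearest to $C$. This proves (a) and (c), and (b) follows from the definition of $Q$.

(d) Since $g_v-h_v$ is orthogonal to $h_v$ and has mean zero,
\begin{equation}\label{eq:pyth}
\|g_v-v\|^2=\|h_v-v\|^2+\|g_v-h_v\|^2 .
\end{equation}
Now integrate over $v$.

(e) If $C_1\le C_2+\delta$ with a constant $\delta\ge0$, then $\Proj C_1\le\Proj C_2+\delta$ by (c). This gives the first two claims. The third is \eqref{eq:split}, integrated over $v$.
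\end{proof}

\section{The monotone part}\label{sec:xiu}

Recall that $\xiu(C)=\xi(\Proj C)=6\,d_1(\Proj C,\Pi)^2$. Let $\KK$ be the cone of those $A\in\mathcal H$ for which almost every section $A(\cdot,v)$ is concave.

\begin{theorem}\label{thm:polar}
Let $C\in\C$.
\begin{enumerate}
\item[(a)] A function $B\in\mathcal H$ lies in $\KK^\circ$ if and only if, for almost every $v$, $B(\cdot,v)\le0$ and $B(1,v)=0$.
\item[(b)] $C$ is SI if and only if $C-\Pi\in\KK$, and NQD if and only if $C-\Pi\in\KK^\circ$.
\item[(c)] $\Proj C-\Pi$ and $C-\Proj C$ are orthogonal, and they are the metric projections of $C-\Pi$ onto $\KK$ and $\KK^\circ$, respectively.
\item[(d)] $\xiu(C)=6\dist_1(C-\Pi,\KK^\circ)^2\le6\,d_1(C,\CNQD)^2$, and
\[
\xi(C)-\xiu(C)=6\dist_1(C-\Pi,\KK)^2=6\,d_1(C,\CSI)^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The conditions are sufficient by \eqref{eq:layer}, applied to each section. Conversely, let $B\in\KK^\circ$ and $u\in[0,1]$. The functions $(s,v)\mapsto\min(s,u)\,B(u,v)_+$ and $(s,v)\mapsto s\,B(1,v)$ lie in $\KK$. Their scalar products with $B$ are $\int B(u,v)_+^2\,dv$ and $\int B(1,v)^2\,dv$, which must therefore vanish. Let $u$ run through the rationals and use the continuity of the sections.

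(b) This follows from the definition of $\KK$, from (a) and from the continuity of $C$.

(c), (d) We have $\Proj C-\Pi\in\KK$, and $C-\Proj C\in\KK^\circ$ by (a). By Theorem~\ref{thm:proj}(d) the two are orthogonal, so they form a polar splitting of $C-\Pi$. This gives (c) and the equalities in (d). The inequality follows from (b).
\end{proof}

\begin{theorem}\label{thm:xiu}
Formula \eqref{eq:main} holds for every copula. Moreover, for $C,C_1,C_2\in\C$:
\begin{enumerate}
\item[(a)] $\xi(C)=\xiu(C)+6\,d_1(C,\CSI)^2$, so that $0\le\xiu\le\xi\le1$.
\item[(b)] $\xiu(C)=\xi(C)$ exactly when $C$ is SI.
\item[(c)] $\xiu(C)=0$ exactly when $C$ is NQD.
\item[(d)] $\xiu(C)=1$ exactly when $C=M$.
\item[(e)] $C_1\le C_2$ implies $\xiu(C_1)\le\xiu(C_2)$.
\item[(f)] $|\xiu(C_1)^{1/2}-\xiu(C_2)^{1/2}|\le\sqrt6\,d_1(C_1,C_2)$ and $|\xiu(C_1)-\xiu(C_2)|\le12\,\|C_1-C_2\|_\infty$. In particular, $\xiu$ is continuous under uniform, or equivalently weak, convergence.
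\item[(g)] If Spearman's rho $\rho_S(C)=12\iint(C-\Pi)$ is positive, then $\xiu(C)>\frac12\rho_S(C)^2$. Hence $\xiu\ge\frac12(\rho_S)_+^2$ on $\C$, and no larger constant is possible.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $y^2=2\int_0^1(y-a)_+\,da$ for $y\in[0,1]$, so Lemma~\ref{lem:line} yields
\begin{equation}\label{eq:section}
\|h_v\|^2=2\int_0^1\max_u\{C(u,v)-au\}\,da .
\end{equation}
Inserting this into \eqref{eq:xi} for $\Proj C$ gives \eqref{eq:main}, and with it (e) and the second bound in (f). The first bound in (f) follows from the triangle inequality and Theorem~\ref{thm:proj}(e).

(a)--(c) Part (a) is Theorem~\ref{thm:proj}(d). Thus $\xiu(C)=\xi(C)$ means $\Proj C=C$, while $\xiu(C)=0$ means $\Proj C=\Pi$. By Theorem~\ref{thm:proj}(b), these conditions say that $C\in\CSI$ and that $C\le\Pi$, respectively.

(d) We have $\|h_v\|^2\le\int h_v=v$, with equality only if $h_v=\1_{[0,v)}$ almost everywhere. In that case Lemma~\ref{lem:line} with $a=\frac12$ gives $C(v,v)=v$, which forces $C(\cdot,v)=M(\cdot,v)$. Conversely, such a section gives equality. Since $\xiu(C)=1$ means equality for almost every $v$, the claim follows by continuity.

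(g) Let $Z(u,v)=\frac12u(1-u)$. Then $\|Z\|_1^2=\frac1{12}$, and integration by parts gives $\ip{D-\Pi}Z_1=\frac1{12}\rho_S(D)$ for $D\in\C$. Let $r=\rho_S(C)>0$. The continuous function $\Proj C-\Pi-rZ$ is non-zero at $(\frac12,0)$, and $\Proj C\ge C$. Hence
\[
0<6\,\|\Proj C-\Pi-rZ\|_1^2=\xiu(C)-r\rho_S(\Proj C)+\tfrac12r^2\le\xiu(C)-\tfrac12r^2 .
\]
For optimality we use Siburg's family $D=\Pi+\gamma(v)Z$, where $\gamma(v)=\min\{c,v,1-v\}$ and $0<c<\frac12$. It has the boundary values of a copula, the positive density $1+\gamma'(v)(\frac12-u)$ and concave sections, so $D\in\CSI$. Now $\rho_S(D)=\int\gamma=c(1-c)$ and $\xiu(D)=\frac12\int\gamma^2\le\frac12c^2$. Let $c\downarrow0$.
\end{proof}

This completes the proof of the central results.

\begin{example}
For the copula of $(U,|2U-1|)$ with $U$ uniform, the maximum in \eqref{eq:main} is attained at $u=0$ or $u=\frac{1+v}2$ and equals $(v-a\frac{1+v}2)_+$. Hence $\xiu=12\int_0^1\frac{v^2}{1+v}\,dv-2=12\log2-8$, the value found by \citet{Siburg2026a}.
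\end{example}

\begin{remark}
The constant $12$ in (f) is optimal. Let $C_1=(1-\delta)M+\delta\Pi$ with $0<\delta<1$, and let $\phi\colon[0,1]^2\to[0,1]$ be smooth with support in the open square. For small $\varepsilon>0$, $C_2=C_1+\varepsilon\phi$ is a copula, and $\|C_2-C_1\|_\infty\le\varepsilon$. The point $u=v$ maximises $C_1(u,v)-au$ whenever $\delta v\le a\le\delta v+1-\delta$. So \eqref{eq:main} gives $\xiu(C_2)-\xiu(C_1)\ge12\varepsilon(1-\delta)\int_0^1\phi(v,v)\,dv$, and $(1-\delta)\int_0^1\phi(v,v)\,dv$ can be made arbitrarily close to $1$.
\end{remark}

\section{The symmetric version}\label{sec:sym}

With $C^\top(u,v)=C(v,u)$, define $\omega,\omu\ge0$ by $\omega(C)^2=\frac12[\xi(C)+\xi(C^\top)]$ and $\omu(C)^2=\frac12[\xiu(C)+\xiu(C^\top)]$. Transposition fixes $\Pi$ and $M$ and preserves the order and the uniform norm. Averaging Theorem~\ref{thm:xiu} over $C$ and $C^\top$, as Siburg does, gives the following.

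\begin{corollary}\label{cor:sym}
For $C\in\C$,
\[
\omega(C)^2=\omu(C)^2+3\bigl[d_1(C,\CSI)^2+d_1(C^\top,\CSI)^2\bigr].
\]
The equalities $\omu(C)=\omega(C)$, $\omu(C)=0$ and $\omu(C)=1$ characterise $C,C^\top\in\CSI$, $C\le\Pi$ and $C=M$, respectively. The functional $(\omu)^2$ is increasing and $12$-Lipschitz for $\|\cdot\|_\infty$.
\end{corollary}

\section{General distributions and estimation}\label{sec:general}

\subsection{General distributions}
Let $(X,Y)$ be any random vector in which $Y$ has a non-degenerate law $\mu$, and put $f_t=\1\{Y\ge t\}$. Let $\K_X$ be the $L^2$-closure of the variables $k(X)$ with $k\colon\R\to\R$ bounded and non-decreasing, and let $P_X$ be the metric projection onto $\K_X$. With $N=\int\Var(f_t)\,d\mu(t)>0$, the coefficients of Chatterjee and Siburg are
\[
\xi(Y|X)=\frac1N\int\Var\bigl(\E[f_t\mid X]\bigr)\,d\mu(t),\qquad
\xiu(Y|X)=\frac1N\int\Var(P_Xf_t)\,d\mu(t).
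\]
One calls $Y$ SI in $X$ if each $\E[f_t\mid X]$ equals $k(X)$ almost surely for some non-decreasing $k\colon\R\to[0,1]$, which may depend on $t$.

We attach a copula to $(X,Y)$. Let $F$ be the distribution function of $X$, let $\eta$ be uniform on $(0,1)$ and independent of $(X,Y)$, and set
\[
U=F(X-)+\eta\,\bigl(F(X)-F(X-)\bigr).
\]
Then $U$ is uniform and $X=F^{-1}(U)$ almost surely, where $F^{-1}$ is the quantile function \citep[Proposition~2.1]{Rueschendorf2009}. Construct $V$ from $Y$ likewise, with a further independent uniform variable. Let $C$ be the copula of $(U,V)$, let $g_v$ and $h_v$ be as before, and put $v_t=\Prob(Y<t)$.

The inclusions $\{X\le x\}\subset\{U\le F(x)\}$ and $\{Y<t\}\subset\{V\le v_t\}$ relate events of equal probability, so they are almost sure equalities. Also, $\sigma(X)\subset\sigma(U)\subset\sigma(X,\eta)$ up to null sets, so $\E[f_t\mid X]=\E[f_t\mid U]$. Therefore
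\begin{equation}\label{eq:transfer}
C(F(x),v_t)=\Prob(X\le x,\,Y<t),\qquad \E[f_t\mid X]=1-g_{v_t}(U).
\end{equation}
In particular, $g_{v_t}(U)$ is a function of $X$, so $C(\cdot,v_t)$ is affine on every \emph{gap} $(F(x-),F(x))$.

\begin{lemma}\label{lem:PX}
For every $t$ there is a non-decreasing $k_t\colon\R\to[0,1]$ with $P_Xf_t=1-h_{v_t}(U)=k_t(X)$ almost surely.
\end{lemma}

\begin{proof}
Write $v=v_t$. If $h_v$ took two values on a gap, a regular $a$ between them would put $\tau_v(a)$ inside the gap. This contradicts Lemma~\ref{lem:line}, because a unique maximiser cannot lie in an open interval on which the function is affine. So $h_v$ is constant on each gap, and $k_t(x)=1-h_v\bigl(\frac12(F(x-)+F(x))\bigr)$ satisfies $k_t(X)=1-h_v(U)$. For bounded non-decreasing $k$, \eqref{eq:transfer} gives
\[
\E\bigl(f_t-k(X)\bigr)^2=\E\bigl(f_t-\E[f_t\mid X]\bigr)^2+\bigl\|g_v-(1-k\circ F^{-1})\bigr\|^2 .
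\]
By Theorem~\ref{thm:proj}(a) this is least for $k=k_t$. Hence $k_t(X)$ is also nearest to $f_t$ in the closure $\K_X$.
\end{proof}

With $\psi(v)=\|h_v-v\|^2=\|h_v\|^2-v^2$, we conclude that
\begin{equation}\label{eq:general}
\xiu(Y|X)=\frac{\E\,\psi(v_Y)}{\E[v_Y(1-v_Y)]},
\end{equation}
and the same formula holds for $\xi(Y|X)$ with $g_v$ in place of $h_v$.

\begin{theorem}\label{thm:general}
For non-degenerate $Y$ we have the following.
\begin{enumerate}
\item[(a)] $\xi(Y|X)-\xiu(Y|X)=\frac1N\int\E(\E[f_t\mid X]-P_Xf_t)^2\,d\mu(t)$, and $0\le\xiu(Y|X)\le\xi(Y|X)\le1$.
\item[(b)] $\xiu(Y|X)=\xi(Y|X)$ exactly when $Y$ is SI in $X$.
\item[(c)] $\xiu(Y|X)=0$ exactly when $\Prob(X\le x,Y\le y)\le\Prob(X\le x)\Prob(Y\le y)$ for all $x,y$.
\item[(d)] $\xiu(Y|X)=1$ exactly when $Y=\varphi(X)$ almost surely with $\varphi\colon\R\to[-\infty,\infty]$ non-decreasing.
\item[(e)] Strictly increasing transformations of $X$ and $Y$ leave $\xiu(Y|X)$ unchanged.
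\item[(f)] For continuous marginals, $\xiu(Y|X)$ is the monotone part of the copula of $(X,Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{eq:pyth} and $\|g_v-v\|^2\le v(1-v)$. The transformations in (e) change neither $U$, $V$ nor $v_Y$. In (f), $C$ is the copula of $(X,Y)$ and $v_Y$ is uniform. So (e) and (f) follow from \eqref{eq:general}.

As in the proof of Theorem~\ref{thm:xiu}, $\psi(v)$ equals $\|g_v-v\|^2$, $0$ or $v(1-v)$ if and only if, respectively,
\[
C(\cdot,v)\text{ is concave},\qquad C(\cdot,v)\le\Pi(\cdot,v),\qquad C(\cdot,v)=M(\cdot,v).
\]
Each condition defines a closed set $T$ of values $v$ that contains $1$. The corresponding equality in (b), (c) or (d) says that $v_Y\in T$ almost surely. This is equivalent to $v_t\in T$ for \emph{all} $t$. Indeed, if $v_t<1$ and $\varepsilon>0$, the event $\{v_t<V<v_t+\varepsilon\}$ has positive probability, and on it $v_t\le v_Y\le V$; so $v_t$ lies in the closure of $T$.

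(b) Concavity of $C(\cdot,v_t)$ gives $\E[f_t\mid X]=k_t(X)$. The converse follows from (a).

(c) Since $C(\cdot,v_t)$ is continuous and affine on the gaps, the inequality $C(u,v_t)\le uv_t$ need only be tested at $u=F(x)$. By \eqref{eq:transfer} it then reads $\Prob(X\le x,Y<t)\le\Prob(X\le x)\Prob(Y<t)$. One-sided limits lead from $Y<t$ to $Y\le y$ and back.

(d) If $C(\cdot,v_t)=M(\cdot,v_t)$, then $f_t=\1\{V>v_t\}=\1\{U>v_t\}=k_t(X)$ almost surely. If this holds for all $t$, the non-decreasing function $\varphi(x)=\sup\{q\in\mathbb Q:k_q(x)=1\}$ satisfies $\varphi(X)=Y$ almost surely. Conversely, $Y=\varphi(X)$ implies $f_t\in\K_X$, hence $P_Xf_t=f_t$.
\end{proof}

\subsection{Estimation}
Let $(X,Y)$ have continuous marginals, joint distribution function $H$ and copula $C$. Take an i.i.d.\ sample of size $n\ge2$; almost surely it has no ties. Let $\Prob_n$ and $H_n$ be its empirical law and distribution function, and put $\Delta_n=\|H_n-H\|_\infty$. Let $S_i$ be the $Y$-rank of the observation with $X$-rank $i$. The copula attached above to $\Prob_n$ is the empirical checkerboard copula $\widehat C_n$, which spreads mass $1/n$ evenly over each square $[\frac{i-1}n,\frac in]\times[\frac{S_i-1}n,\frac{S_i}n]$. Finally, let $\hat b_k\in\R^n$ be the non-increasing least squares fit to $(\1\{S_i\le k\})_{i\le n}$.

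\begin{theorem}\label{thm:est}
For a sample without ties:
\begin{enumerate}
\item[(a)] $\displaystyle\xiu(\Prob_n)=\frac6{n^2-1}\sum_{k=1}^{n-1}\sum_{i=1}^n\Bigl(\hat b_{k,i}-\frac kn\Bigr)^2$.
\item[(b)] $|\xiu(\Prob_n)-\xiu(\widehat C_n)|\le4/n$.
\item[(c)] $|\xiu(\widehat C_n)-\xiu(C)|\le36\Delta_n+24/n$.
\end{enumerate}
Consequently, $\xiu(\Prob_n)$ and $\xiu(\widehat C_n)$ converge to $\xiu(C)$ almost surely, with error $O_{\Prob}(n^{-1/2})$.
\end{theorem}

\begin{proof}
Let $\psi$ belong to $\widehat C_n$. Under $\Prob_n$, $v_Y$ is uniform on $\{0,\frac1n,\dots,\frac{n-1}n\}$, so \eqref{eq:general} becomes
\[
(1-n^{-2})\,\xiu(\Prob_n)=\frac6n\sum_{k=1}^{n-1}\psi\Bigl(\frac kn\Bigr).
\]
By Lemma~\ref{lem:PX}, $\psi(\frac kn)=\frac1n\sum_i(\hat b_{k,i}-\frac kn)^2$, which gives (a).

(b) By \eqref{eq:section}, $\|h_v\|^2$ is non-decreasing and $2$-Lipschitz in $v$, and so is $v^2$. Hence $\psi$ is $2$-Lipschitz, and $\psi(0)=\psi(1)=0$. Rounding $v$ to the nearest multiple of $1/n$ moves it by $1/(4n)$ on average. The right-hand side above is therefore within $3/n$ of $6\int_0^1\psi=\xiu(\widehat C_n)$, and $3/n+n^{-2}\le4/n$.

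(c) Let $F,G$ and $F_n,G_n$ be the marginals of $H$ and $H_n$; corresponding marginals differ by at most $\Delta_n$. From $H=C(F,G)$ and $H_n=\widehat C_n(F_n,G_n)$ we get $|\widehat C_n-C|\le3\Delta_n$ on the grid of mesh $1/n$. Thus $\|\widehat C_n-C\|_\infty\le3\Delta_n+2/n$, and Theorem~\ref{thm:xiu}(f) applies.

The last statement follows because $\Delta_n\to0$ almost surely (Glivenko--Cantelli) and $\Delta_n=O_{\Prob}(n^{-1/2})$ \citep{Kiefer1961}.
\end{proof}

\begin{remark}
\citet[Theorem~7.7]{Siburg2026a} has $4/\sqrt n$ in (b) and consistency without a rate. As he notes, (a) is a rank statistic that can be evaluated in $O(n^2)$ steps by the pool-adjacent-violators algorithm.
\end{remark}

\end{document}
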